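\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\rank}{rank}

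\title{Darboux Integrable Variational Systems\\ and Gauged Wess--Zumino--Witten Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The analytic Darboux integrable systems $u_{xy}=f(x,y,u,u_x,u_y)$ that come from a first order Lagrangian are determined, for any number of unknowns and for first integrals of any order. The Vessiot group of such a system is shown to carry a bi-invariant metric, and the system is the Wess--Zumino--Witten model of this group, gauged by isotropic subgroups. This characterises the Darboux integrable sigma models and wave map systems in every dimension and signature. Their targets are locally steady generalised Ricci solitons, and the complete simply connected Riemannian ones are biquotients of the Vessiot group. A single d'Alembert-type formula solves the Cauchy problem for all these systems.
\end{abstract}

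\section{Introduction}

Let $x$, $y$ be null coordinates on $\R^{1,1}$ and let $u=(u^1,\dots,u^n)$. The first order Lagrangians whose Euler--Lagrange equations contain neither $u_{xx}$ nor $u_{yy}$ are
\begin{equation}\label{L}
L=\tfrac12E_{ab}\,u^a_xu^b_y+P_au^a_x+Q_au^a_y-V,
\end{equation}
with coefficients depending on $x,y,u$. We assume that the symmetric part $\gamma$ of $E$ is nondegenerate, of any signature. The Euler--Lagrange expression is then $-\gamma\,(u_{xy}-f)$, and the system
\begin{equation}\label{sys}
u_{xy}=f(x,y,u,u_x,u_y)
\end{equation}
is \emph{bi-affine}: $f$ is affine in $u_x$ and affine in $u_y$. If $E=E(u)$ and $P=Q=V=0$ we have a \emph{sigma model} with target $(N,\gamma)$. Its equation is $\nabla_{u_y}u_x=0$, where $\nabla$ is a metric connection whose torsion is a closed 3-form. When the torsion vanishes the solutions are \emph{wave maps}. The class \eqref{L} also contains the abelian and non-abelian Toda systems.

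Vassiliou \cite{V} used Darboux integrability to reduce the Cauchy problem for wave maps into one Lorentzian surface to an equation of Lie type on the \emph{Vessiot group} of \cite{AFV}. He asked which properties of a metric make its wave map system Darboux integrable, and what this implies for the geometry and topology of the target. The published answers concern surfaces and integrals of order at most three \cite{Ream,CV}. Clelland and Vassiliou \cite{CV} observed that one of the metrics found is the cigar soliton, or Witten's black hole. For a constant metric and exponential potentials there is the classification of Shabat and Yamilov \cite{SY} by Cartan matrices. See \cite{ZS} for a survey, and \cite{KL} for the symmetries of Darboux integrable Lagrangian systems.

Many examples come from Lie theory. The Wess--Zumino--Witten (WZW) model \cite{W84} on a group with a bi-invariant metric has the general solution $\alpha(x)\beta(y)$. By constraining its currents and dividing by the resulting gauge group, Feh\'er, O'Raifeartaigh, Ruelle, Tsutsui and Wipf \cite{F} obtained the Toda systems of Leznov and Saveliev \cite{LS} and generalisations of them. Related gaugings give sigma models \cite{CT,KT,W91}, whose local chiral fields are studied in \cite{Lac}.

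Our first main result, Theorem~\ref{main}, is that there are no other examples, provided the constraints are allowed to depend on $x$ and $y$. \emph{Every Darboux integrable Lagrangian \eqref{L} is a gauged WZW Lagrangian on its own Vessiot group.} The main step is to construct a bi-invariant metric on that group. We obtain it from the classical reciprocity law for the Riemann function of the linearised system. For one linear equation, the resulting quadratic form is the one behind Darboux's treatment of Moutard's equations by self-adjoint operators of odd order \cite{D}. Theorem~\ref{sigma} specialises the result to sigma models and wave maps, and so answers the first question of \cite{V}. Our second main result, Theorems~\ref{soliton} and~\ref{global}, addresses the question on geometry and topology. Section~\ref{sec:cauchy} returns to the Cauchy problem.

Coefficients and metrics are real analytic on connected domains. Apart from Theorem~\ref{global} and Example~\ref{compact}, all constructions are local. Write $u_j=\partial_x^ju$ and $\bar u_j=\partial_y^ju$, and let $D_x$, $D_y$ be the total derivatives on solutions of \eqref{sys}. Let $M_k$ have coordinates $(x,y,u,u_1,\dots,u_k)$ and $\bar M_k$ coordinates $(x,y,u,\bar u_1,\dots,\bar u_k)$.

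\begin{definition}\label{DI}
System \eqref{sys} is \emph{Darboux integrable} if, for some order $k\ge1$, there are local functions $w=(w^1,\dots,w^n)$ on $M_k$ and $\bar w=(\bar w^1,\dots,\bar w^n)$ on $\bar M_k$ with
\[
D_yw=0,\qquad D_x\bar w=0,\qquad \det\frac{\partial w}{\partial u_k}\ne0,\qquad \det\frac{\partial \bar w}{\partial \bar u_k}\ne0 .
\]
\end{definition}

If this holds at order $k$ then it holds at order $k+1$, with $D_xw$ and $D_y\bar w$. For a bi-affine system there is an equivalent rank condition. On functions on $M_k$ we have $D_y=Y_0+\bar u_1^aY_a$, where $Y_0,\dots,Y_n$ are vector fields on $M_k$. Let $\cY_k$ be the distribution spanned by these fields and their iterated brackets. It projects onto $\cY_{k-1}$. By the Frobenius theorem, $w$ exists near generic points exactly when this projection is injective, that is, when $\rank\cY_k=\rank\cY_{k-1}$. In the same way $D_x=X_0+u_1^aX_a$ defines $\cX_k$ on $\bar M_k$. Hence \emph{the system is Darboux integrable if and only if the generic ranks of $\cX_k$ and $\cY_k$ are bounded in $k$.}

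\section{Gauged WZW systems}

Let $G$ be a Lie group with Lie algebra $\fg$. We use matrix notation and write $\xi^R(g)=\xi g$ and $\xi^L(g)=g\xi$ for $\xi\in\fg$. For curves of subspaces, $\fh'\subset\fl$ means that the derivative of every section of $\fh$ is a section of $\fl$.

\begin{definition}
A \emph{chiral datum} on $G$ consists of curves of subalgebras $\fh(x)$, $\fk(y)$ and curves of subspaces $\fl(x)\supset\fh(x)$, $\bar\fl(y)\supset\fk(y)$ of $\fg$ such that
\begin{gather}
[\fh,\fl]\subset\fl,\qquad \fh'\subset\fl,\qquad [\fk,\bar\fl]\subset\bar\fl,\qquad \fk'\subset\bar\fl,\label{d1}\\
\fg=\fl\oplus\Ad_g\fk=\fh\oplus\Ad_g\bar\fl\qquad\text{for $g$ near $1$}.\label{d2}
\end{gather}
A pair of curves $\alpha(x)$, $\beta(y)$ in $G$ is \emph{admissible} if
\[
J:=\alpha'\alpha^{-1}\in\fl(x),\qquad \bar J:=\beta^{-1}\beta'\in\bar\fl(y).
\]
\end{definition}

Let $H(x)$, $K(y)$ be the subgroups corresponding to $\fh(x)$, $\fk(y)$, and put $\fm=\fl\cap\Ad_g\bar\fl$. By \eqref{d2},
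\begin{equation}\label{split}
\fg=\fh\oplus\fm\oplus\Ad_g\fk,\qquad \fl=\fh\oplus\fm,\qquad \Ad_g\bar\fl=\fm\oplus\Ad_g\fk .
\end{equation}
We denote the three projections by $P_\fh$, $P_\fm$, $P_\fk$. Let $n=\dim\fm$, and let $U(x,y,g)\in\R^n$ be local coordinates on $H(x)\backslash G/K(y)$. Thus $\ker d_gU=\fh^R\oplus\fk^L$.

\begin{lemma}\label{reduced}
There is a unique system \eqref{sys} satisfied by
\begin{equation}\label{super}
u(x,y)=U\big(x,y,\alpha(x)\beta(y)\big)
\end{equation}
for all admissible pairs. It is bi-affine and Darboux integrable.
\end{lemma}

\begin{proof}
At $g=\alpha\beta$ we have
\begin{equation}\label{jets}
u_x=(\partial_x+J^R)U,\qquad u_y=(\partial_y+\bar J^L)U,\qquad u_{xy}=(\partial_x+J^R)(\partial_y+\bar J^L)U .
\end{equation}
Fix $(x,y)$. By \eqref{split}, the map $(g,J,\bar J)\mapsto(u,u_x,u_y)$ is a submersion with fibres of dimension $2\dim\fh+2\dim\fk$. If $a(x)\in H(x)$ then $a'a^{-1}\in\fl(x)$ by \eqref{d1}, and similarly for $c(y)\in K(y)$. So the gauge transformations $(\alpha,\beta)\mapsto(a\alpha,\beta c)$ preserve admissibility, and they do not change $u$. Their 1-jets act locally freely on the triples $(g,J,\bar J)$, hence locally transitively on the fibres. Therefore $u_{xy}$ is a function of $x,y,u,u_x,u_y$. It is bi-affine by \eqref{jets}.

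Now fix $x_0$ and $\alpha$ with $\alpha(x_0)=1$. Let $\Psi(y,g)\in M_k$ be the $k$-jet at $x_0$ of $x\mapsto U(x,y,\alpha(x)g)$. The differential of $\Psi$ kills $\fk^L$. It takes $\partial_y+\bar J^L$ to $Y_0+\bar u_1^aY_a$, where $\bar u_1$ can be given any value by the choice of $\bar J$. Thus $Y_0,\dots,Y_n$, and hence their brackets, are $\Psi$-related to vector fields, so that $\rank\cY_k\le1+\dim\fg-\dim\fk$ along the image of $\Psi$. As $\alpha$ varies, $u_1,\dots,u_k$ take all values. The same argument bounds $\rank\cX_k$.
\end{proof}

A \emph{metric Lie algebra} $(\fg,B)$ is a Lie algebra with an invariant nondegenerate symmetric bilinear form. A subspace is \emph{isotropic} if $B$ vanishes identically on it.

\begin{definition}
A \emph{WZW datum} is a chiral datum in a metric Lie algebra with $\fl=\fh^\perp$ and $\bar\fl=\fk^\perp$. Equivalently, $\fh(x)$ and $\fk(y)$ are curves of isotropic subalgebras of the same dimension $d$, with bases $e_i$ and $\bar e_j$, such that
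\[
\fh'\subset\fh^\perp,\qquad \fk'\subset\fk^\perp,\qquad \tau(g):=\det B(e_i,\Ad_g\bar e_j)\ne0\quad\text{near }g=1 .
\]
\end{definition}

Choose a local section $g=\sigma(x,y,u)$ of $U$ and a local 2-form $\omega$ on $G$ with $d\omega(\xi^R,\eta^R,\zeta^R)=\frac12B(\xi,[\eta,\zeta])$. Put $j_x=(D_x\sigma)\sigma^{-1}$ and $j_y=(D_y\sigma)\sigma^{-1}$. The \emph{gauged WZW Lagrangian} of the datum is
\begin{equation}\label{WZW}
\tfrac12B(j_x,j_y)+\omega(D_x\sigma,D_y\sigma)-B(P_\fk j_x,P_\fh j_y).
\end{equation}
It has the form \eqref{L}. Its metric $\gamma$ is the restriction of $B$ to $\fm=(\fh+\Ad_g\fk)^\perp$, transferred by $dU$. The following is the standard gauging argument; compare \cite{F}.

\begin{lemma}\label{EL}
The Euler--Lagrange system of \eqref{WZW} is the system of Lemma~{\rm\ref{reduced}}.
\end{lemma}

\begin{proof}
For fields $g\in G$, $A\in\fh(x)$, $\bar A\in\fk(y)$ consider
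\[
\widehat L=\tfrac12B(g_xg^{-1},g_yg^{-1})+\omega(g_x,g_y)+B(A,g_xg^{-1})+B(\bar A,g^{-1}g_y)+B(A,\Ad_g\bar A).
\]
With $I=g_xg^{-1}+\Ad_g\bar A$, the variations of $A$, $\bar A$ and $g$ give
\begin{equation}\label{crit}
I\in\fh^\perp,\qquad g^{-1}g_y+\Ad_g^{-1}A\in\fk^\perp,\qquad I_y+A_x+[A,I]=0 .
\end{equation}
Set $g=\sigma$. The first two equations say that $\Ad_\sigma\bar A=-P_\fk j_x$ and $A=-P_\fh j_y$. Eliminating $A$ and $\bar A$ by them turns $\widehat L$ into \eqref{WZW}.

Given an admissible pair, write $\alpha\beta=a\,\sigma(x,y,u)\,c$ with $a(x,y)\in H(x)$ and $c(x,y)\in K(y)$. Put $A=a^{-1}a_y$ and $\bar A=c_xc^{-1}$. Then $J=a_xa^{-1}+\Ad_aI$. The conditions $J\in\fh^\perp$, $\bar J\in\fk^\perp$ and $J_y=0$ are exactly \eqref{crit}. So every function \eqref{super} is critical for \eqref{WZW}, and the uniqueness in Lemma~\ref{reduced} finishes the proof.
\end{proof}

We can now state the main result.

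\begin{theorem}\label{main}
The following are equivalent for a Lagrangian \eqref{L}.
\begin{enumerate}\itemsep=0pt
\item Its Euler--Lagrange system is Darboux integrable at some order.
\item Near each point $(x,y,u)$ of a dense open set, $L$ differs by a total divergence from the gauged WZW Lagrangian \eqref{WZW} of a WZW datum, in suitable coordinates $U$.
\end{enumerate}
In part $2$ one may take for $G$ the Vessiot group of the system. In particular the Vessiot algebra is a metric Lie algebra of dimension $n+2d$. If $\gamma$ has signature $(p,q)$ then $B$ has signature $(p+d,q+d)$.
\end{theorem}

Lemmas~\ref{reduced} and~\ref{EL} show that 2 implies 1. The converse occupies the next two sections.

\begin{example}
The case $d=0$ is the WZW model itself, so every metric Lie algebra is the Vessiot algebra of some Lagrangian \eqref{L}. Next let $\fg$ be split semisimple with opposite maximal nilpotent subalgebras $\mathfrak n_\pm$, and let $E_\pm\in\mathfrak n_\pm$ be the sums of the simple root vectors. The curves $\fh(x)=\Ad(e^{xE_-})\mathfrak n_+$ and $\fk(y)=\Ad(e^{yE_+})\mathfrak n_-$ form a WZW datum, because $B(E_\mp,[\mathfrak n_\pm,\mathfrak n_\pm])=0$. It gives the Toda system of $\fg$ \cite{F}.
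\end{example}

\section{The Vessiot group and the superposition formula}\label{sec:vessiot}

Here we sharpen the superposition formula of \cite{AFV} for bi-affine systems. No Lagrangian is needed yet.

\begin{proposition}\label{structure}
Near a generic point, a Darboux integrable bi-affine system is the system of a chiral datum on its Vessiot group. The spaces $\fl(x)$ together generate $\fg$ as a Lie algebra, and so do the spaces $\bar\fl(y)$.
\end{proposition}

\begin{proof}
Let $M$ have coordinates $(x,y,u,u_1,\dots,u_k,\bar u_1,\dots,\bar u_k)$, with $k$ as in Definition~\ref{DI}. We work near a point $o$ at which $\cX_{k-1}$, $\cX_k$, $\cY_{k-1}$, $\cY_k$ have maximal rank. Use $w$, $\bar w$ as coordinates in place of $u_k$, $\bar u_k$. The equations $D_x^jw=D_y^j\bar w=0$, $j\ge1$, define a copy of $M$ in the infinite prolongation, to which $D_x$ and $D_y$ are tangent. Let $X$ and $Y$ be their restrictions. Each of the fields $X,\partial_{w^a}$ commutes with each of $Y,\partial_{\bar w^a}$. Let $\fX$ and $\fY$ be the Lie algebras generated by these two families.

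Let $\cV$ be the vertical distribution of $M\to\bar M_k$, and $\bar\cV$ that of $M\to M_k$. Repeated brackets of the $\partial_{w^a}$ with $X$ show that $\fX$ spans a distribution containing $\cV$. Since $X\equiv X_0+u_1^aX_a$ modulo $\cV$, this distribution is the preimage of $\cX_k$. Likewise $\fY$ spans the preimage of $\cY_k$. Both have constant rank and their sum is $TM$. Lemma~\ref{commuting} of the Appendix gives
\[
M=\Sigma\times G\times\bar\Sigma,
\]
where $G$ is the Vessiot group and the functions on $\Sigma$ are the first integrals of $\fY$. We take coordinates $(x,s)$ on $\Sigma$ and $(y,\bar s)$ on $\bar\Sigma$, with $s=\bar s=0$ at $o$.

Put $\cW=\cV+[X,\cV]$. This is the preimage of the span of $X_1,\dots,X_n$, so
\begin{equation}\label{VW}
[\cV,\cV]\subset\cV,\qquad [\cV,\cW]\subset\cW .
\end{equation}
The second inclusion is where bi-affinity is used. The fields $Y$ and $\partial_{\bar w^a}$ project to $\bar M_k$, so $\fY$ preserves $\cV$. It commutes with $X$, so it also preserves $\cW$. By the last statement of Lemma~\ref{commuting}, $\cV$ and $\cW$ are right-invariant distributions on $\Sigma\times G$, independent of the point of $\bar\Sigma$.

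Together $\cV$ and $\fY$ span $\ker dx$. Hence the leaves of $\cV$ submerse onto the slices $x=\text{const}$ of $\Sigma$. Choose $c:\Sigma\to G$, equal to $1$ at the base point, whose graph over each slice lies in a leaf, and replace $g$ by $c^{-1}g$. Then $\cV$ contains the fields $\partial_s$, and \eqref{VW} gives
\[
\cV=\langle\partial_s\rangle\oplus\fh(x)^R,\qquad \cW=\langle\partial_s\rangle\oplus\fl(x)^R,\qquad [\fh,\fh]\subset\fh,\qquad[\fh,\fl]\subset\fl .
\]
Write $X\equiv\partial_x+J(x,s)^R$ modulo $\partial_s$. A further left translation, depending on $x$ only, makes $J(x,0)=0$. From $[\partial_s,X]\in\cW$ we get $J(x,s)\in\fl(x)$. Then $[X,\fh^R]\subset\cW$ gives $\fh'\subset\fl$. The same construction on the other side gives $\bar\cW$, $\fk(y)$, $\bar\fl(y)$ and $Y\equiv\partial_y+\bar J(y,\bar s)^L$.

We have $\cV\oplus\bar\cV=\ker(dx,dy,du)$. So $u=U(x,y,g)$ with $\ker d_gU=\fh^R\oplus\fk^L$. Also $\cW\oplus\bar\cV=\cV\oplus\bar\cW=\ker(dx,dy)$, which is \eqref{d2}. The identities $u_1=XU$, $\bar u_1=YU$, $f=XYU$ are instances of \eqref{jets}, so our system is that of the datum.

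Finally, let $\fg_0$ be the subalgebra generated by the $\fl(x)$. The fields $X$ and $\partial_{w^a}$ lie in the involutive distribution $T\Sigma\oplus\fg_0^R$, while $\fX$ spans $T\Sigma\oplus TG$. So $\fg_0=\fg$, and similarly for $\bar\fl$.
\end{proof}

\section{The Riemann function and the invariant metric}\label{sec:riemann}

Fix a chiral datum and an admissible pair on a small rectangle, with points $p=(x,y)$. Put
\[
\fh_x=\Ad_{\alpha(x)}^{-1}\fh(x),\quad \fl_x=\Ad_{\alpha(x)}^{-1}\fl(x),\quad \fk_y=\Ad_{\beta(y)}\fk(y),\quad \bar\fl_y=\Ad_{\beta(y)}\bar\fl(y),\quad \fm_p=\fl_x\cap\bar\fl_y ,
\]
where the subscripts are labels, not derivatives. Then $\fh_x'\subset\fl_x$, $\fk_y'\subset\bar\fl_y$ and $\fg=\fh_x\oplus\fm_p\oplus\fk_y$. Define
\[
\pi(p):\fg\to\R^n,\qquad \pi(p)\xi=d_gU\big(\alpha(x)\,\xi\,\beta(y)\big).
\]
This map has kernel $\fh_x\oplus\fk_y$. Let $\iota(p):\R^n\to\fm_p$ be its inverse on $\fm_p$.

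The linearisation of \eqref{sys} along the solution \eqref{super} can be written
\[
\Lambda=\nabla_y\nabla_x+\cR,\qquad \nabla_x=\partial_x-\frac{\partial f}{\partial u_y},\qquad \nabla_y=\partial_y-\frac{\partial f}{\partial u_x},
\]
with a matrix function $\cR$. Varying $\alpha$ among admissible curves shows that $\Lambda(\pi\xi)=0$ for every curve $\xi(x)=\alpha^{-1}\delta\alpha$ with $\xi'\in\fl_x$. Now $\Lambda(\pi\xi)=(\Lambda\pi)\xi+(\nabla_y\pi)\xi'$. Arguing in the same way with $\beta$, we obtain
\begin{equation}\label{pi}
\Lambda\pi=0,\qquad (\nabla_y\pi)\,\fl_x=0,\qquad (\nabla_x\pi)\,\bar\fl_y=0 .
\end{equation}
So for $\xi\in\fm_p$ the solution $\pi\xi$ of the linearised system is parallel along both characteristics through $p$. In classical terms, $\pi(p')\iota(p)$ is the Riemann function of $\Lambda$.

For the rest of this section the datum is that of Proposition~\ref{structure}, and the system comes from a Lagrangian \eqref{L}. We call an analytic admissible pair \emph{generic} if the $\fl_x$ span $\fg$ and the $\bar\fl_y$ span $\fg$.

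\begin{lemma}\label{span}
Generic pairs exist. For a generic pair, $\sum_y\fm_{(x,y)}=\fl_x$ for each $x$ and $\sum_x\fm_{(x,y)}=\bar\fl_y$ for each $y$. In particular the $\fm_p$ span $\fg$.
\end{lemma}

\begin{proof}
Regard $x$ and the components of $J,J',\dots$ in a frame of $\fl$ as independent variables. Let $S$ be the span of all $(D_x-\ad J)^i\lambda$, with $\lambda$ a section of $\fl$. On the open set where its dimension is maximal, $S$ is a function of a finite jet with values in a Grassmannian, and it is invariant under $D_x-\ad J$. If $J^{(i)}$, $i\ge0$, were the highest variable in $S$, then $D_xS$ would depend on $J^{(i+1)}$ while $[J,S]$ would not. So $S=S(x)$. Since $J$ is arbitrary in an open subset of $\fl(x)$, it follows that $S$ is constant and $[\fl(x),S]\subset S$. As $S\supset\fl(x)$ and these spaces generate $\fg$, we get $S=\fg$. Thus for almost every jet of $J$ the derivatives of sections of $\fl_x$ span $\fg$. The same holds for $\bar J$.

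Fix $x$ and let $\mu\in\fg^*$ annihilate $\fm_{(x,y)}$ for all $y$. Write $\mu=\mu_1(y)+\mu_2(y)$, where $\mu_1$ annihilates $\fl_x$ and $\mu_2$ annihilates $\bar\fl_y$. Then $\mu_2'=-\mu_1'$ annihilates $\fl_x$. It also annihilates $\fk_y$, because $\fk_y'\subset\bar\fl_y$. So $\mu_2$ is constant. It annihilates every $\bar\fl_y$ and is therefore zero. Hence $\mu$ annihilates $\fl_x$. The other equality is symmetric.
\end{proof}

\begin{lemma}\label{form}
If the $\fm_p$ span $\fg$, there is a unique bilinear form $B$ on $\fg$ such that
\begin{equation}\label{Bdef}
B(\xi,\eta)=\gamma\big(\pi(p)\xi,\pi(p)\eta\big)\qquad\text{for all $p$, all }\xi\in\fm_p\text{ and all }\eta\in\fg .
\end{equation}
It is symmetric.
\end{lemma}

\begin{proof}
The operator $\gamma\Lambda$ is formally self-adjoint, since up to sign it is the linearisation of an Euler--Lagrange expression. Comparing first order terms shows that $\nabla_x$ and $\nabla_y$ preserve $\gamma$. Taking the adjoint then gives $\Lambda=\nabla_x\nabla_y+\cR^*$. Consequently, if $\Lambda\varphi=\Lambda\chi=0$, the form
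\[
\gamma(\nabla_x\varphi,\chi)\,dx+\gamma(\varphi,\nabla_y\chi)\,dy
\]
is closed.

Take $p=(x_0,y_0)$, $p'=(x_1,y_1)$, $\xi\in\fm_p$, $\eta\in\fm_{p'}$, and put $\varphi=\pi\xi$, $\chi=\pi\eta$. By \eqref{pi}, the closed form vanishes on the characteristic path from $p$ to $p'$ through $(x_1,y_0)$. On the path through $(x_0,y_1)$ it equals $d\,\gamma(\varphi,\chi)$. This gives Riemann's reciprocity law
\begin{equation}\label{recip}
\gamma\big(\pi(p)\xi,\pi(p)\eta\big)=\gamma\big(\pi(p')\xi,\pi(p')\eta\big).
\end{equation}
For $\xi=\sum\xi_i$ with $\xi_i\in\fm_{p_i}$, put $B(\xi,\eta)=\sum\gamma(\pi(p_i)\xi_i,\pi(p_i)\eta)$. When $\eta\in\fm_{p'}$, this equals $\gamma(\pi(p')\xi,\pi(p')\eta)$ by \eqref{recip}. Such $\eta$ span $\fg$, so $B$ is well defined. It is symmetric by \eqref{recip}, and uniqueness is clear.
\end{proof}

So far $B$ depends on the chosen solution. We now remove this dependence.

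\begin{lemma}\label{invariant}
There is a unique invariant bilinear form $B$ on $\fg$ such that, at every $(x,y,g)$,
\begin{equation}\label{Bchar}
B(\xi,\eta)=\gamma(\xi^RU,\eta^RU)\qquad\text{for }\xi\in\fl\cap\Ad_g\bar\fl,\quad\eta\in\fg .
\end{equation}
It is symmetric and nondegenerate.
\end{lemma}

\begin{proof}
For a generic pair, analyticity shows that the images of finitely many derivatives $\partial_x^i\partial_y^j\iota$ at one point span $\fg$. This is an open condition on a finite jet of $(\alpha,\beta)$. Where it holds, the form of Lemma~\ref{form} is determined by the linear equations
\[
B\big(\partial_x^i\partial_y^j\iota\,v,\eta\big)=\partial_x^i\partial_y^j\,\gamma(v,\pi\eta),\qquad v\in\R^n,\quad\eta\in\fg .
\]
So $B$ is an analytic function of $x,y,\alpha,\beta$ and finitely many of the $J^{(i)}$, $\bar J^{(i)}$, on a small open set. By Lemma~\ref{form} it is constant along every admissible pair, that is, $D_xB=D_yB=0$.

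As in Lemma~\ref{span}, inspection of the highest variable shows that $B$ involves no $J^{(i)}$. The equation $D_xB=0$ then says that $B$ is independent of $x$ and is annihilated by every $\fl(x)^R$, acting on $\alpha$. These fields generate $\fg^R$, so $B$ is independent of $\alpha$. The same applies to the other variables, and $B$ is constant.

For constant $c\in G$ near $1$, the pair $(\alpha c,c^{-1}\beta)$ is admissible and gives the same solution, with $\pi\circ\Ad_c$ in place of $\pi$. Its form is $B(\Ad_c\cdot,\Ad_c\cdot)$. Hence $B$ is invariant. Now \eqref{Bdef} becomes \eqref{Bchar} on an open set, and so everywhere by analyticity. Uniqueness follows from that in Lemma~\ref{form}.

The kernel of $B$ is an ideal $\mathfrak i$, and $\mathfrak i^RU=0$ by \eqref{Bchar}. On the manifold $M$ of Section~\ref{sec:vessiot}, the distribution $\mathfrak i^R=\mathfrak i^L$ is preserved by $X$ and $Y$. It therefore annihilates $u_j=X^jU$ and $\bar u_j=Y^jU$ for $0\le j\le k$, as well as $x$ and $y$. These functions are the coordinates of $M$, so $\mathfrak i=0$.
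\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
Take a generic pair. By \eqref{Bchar}, $\fh_x$ is orthogonal to $\fm_{(x,y)}$ for every $y$. By Lemma~\ref{span} it is orthogonal to $\fl_x$. Thus $\fl\subset\fh^\perp$, and likewise $\bar\fl\subset\fk^\perp$. This gives
\[
n+2\dim\fh\le\dim\fg,\qquad n+2\dim\fk\le\dim\fg .
\]
Since $\dim\fg=n+\dim\fh+\dim\fk$, both are equalities. So we have a WZW datum.

The Lagrangians \eqref{L} and \eqref{WZW} have the same $f$ by Lemma~\ref{EL}, and the same $\gamma$ by \eqref{Bchar}. Hence their Euler--Lagrange expressions agree, and locally they differ by a divergence. Finally $B$ has signature $(d,d)$ on $\fh\oplus\Ad_g\fk$, which gives the statement on signatures.
\end{proof}

\section{Sigma models and wave maps}

When $\fh$ and $\fk$ are constant, \eqref{WZW} is a sigma model on the local double coset space $H\backslash G/K$.

\begin{theorem}\label{sigma}
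In any dimension and signature the following hold.
\begin{enumerate}\itemsep=0pt
\item A sigma model is Darboux integrable if and only if, near generic points, it is the model $H\backslash G/K$ of a constant WZW datum. One may take for $G$ the Vessiot group, and then each of $\fh^\perp$, $\fk^\perp$ generates $\fg$.
\item The wave map system of a metric $\gamma$ is Darboux integrable if and only if, near generic points, $\gamma$ is the metric of a constant WZW datum for which there is an involutive automorphism $\theta$ of $(\fg,B)$ with
\[
\fk=\theta\fh,\qquad \dim\fg^\theta=\dim\fh .
\]
Here $\fg^\theta$ is the fixed subalgebra.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Sufficiency is part of Theorem~\ref{main}. For necessity, take the datum constructed in its proof and fix the base point $(x_0,y_0)$. Now $f=f(u;u_x,u_y)$ is bilinear. The terms of \eqref{jets} that are bilinear in $J$, $\bar J$ give
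\[
J^R\bar J^LU=f(U;J^RU,\bar J^LU).
\]
So the constant datum $\fh(x_0)$, $\fk(y_0)$ has the same equation and the same metric. Moreover $X_0=\partial_x$ commutes with $X_1,\dots,X_n$. Hence on $x=x_0$ the brackets of $\cW$ alone span $\langle\partial_s\rangle\oplus TG$, and $\fl(x_0)$ generates $\fg$. The same holds for $\bar\fl(y_0)$.

2. A sigma model has no torsion exactly when its equation is unchanged by the interchange of $x$ and $y$. Suppose this is so. The conditions on the point $o$ in Section~\ref{sec:vessiot} concern its projections to $M_k$ and $\bar M_k$ separately, so we may take $o$ fixed by the interchange. Make every choice on the $y$-side the mirror image of that on the $x$-side. The interchange then induces an involution $S$ of $G$ which fixes $1$, exchanges right- and left-invariant fields, and satisfies $U(y,x,Sg)=U(x,y,g)$. Thus $Sg=\theta(g)^{-1}$ for an involutive automorphism $\theta$, which exchanges $\fh$ with $\fk$ and $\fl$ with $\bar\fl$. It preserves $B$ by the uniqueness in Lemma~\ref{invariant}. At the base point $dS=-\theta$ preserves $\fm$ and $dU$, so $\theta=-1$ on $\fm$. Hence $\fg^\theta=\{\xi+\theta\xi:\xi\in\fh\}$, which has dimension $d$.

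Conversely, let $\theta$ be given and put $Sg=\theta(g)^{-1}$. The fixed space of $\theta$ in $\fh\oplus\fk$ already has dimension $d$, so $\theta=-1$ on $\fm$ at $g=1$. The involution that $S$ induces on $H\backslash G/K$ thus has a fixed point at which its differential is the identity. So it is the identity near that point. If $(\alpha,\beta)$ is admissible then so is $(S\beta,S\alpha)$, and this pair gives the solution $u(y,x)$. Hence the torsion vanishes.
\end{proof}

\begin{example}
Let $G={\rm SL}(2,\R)\times\R$ with $B=\frac12\tr(\xi\eta)-dz^2$. Put $t={\rm diag}(1,-1)$, $\fh=\R(t,1)$ and $\theta=(\Ad t,-1)$. The functions $F_1=g_{12}e^{-z}$ and $F_2=g_{21}e^{z}$ are coordinates on $H\backslash G/K$. Their gradients lie in $\fm$, are null, and have inner product $2(1+F_1F_2)$. With $F_{1,2}=e^{(r\pm s)/2}$ we find
\[
\gamma=\frac{dF_1\,dF_2}{1+F_1F_2}=\frac14\,\frac{dr^2-ds^2}{1+e^{-r}} .
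\]
This is the metric of \cite{W91} and, up to the constant factor, that of \cite{V}. The Vessiot algebra computed in \cite{V} is indeed $\mathfrak{sl}(2)\oplus\R$.
\end{example}

\begin{example}
The order in Definition~\ref{DI} cannot be bounded in terms of $n$, so no calculation at a fixed order could give Theorem~\ref{sigma}. For an integer $m\ge1$ consider the Lorentzian plane wave
\[
\gamma=dz^2+2\,da\,db+m(m+1)\,z^2a^{-2}\,da^2 .
\]
Its wave maps satisfy $a_{xy}=0$ and $z_{xy}=m(m+1)a^{-2}a_xa_yz$. The Euler--Poisson equation $z_{xy}=m(m+1)z/(x+y)^2$ has integrals of least order $m+1$, with coefficients depending on $x+y$ \cite{D}. Replacing $x+y$ by $a$ and $D_x$ by $a_x^{-1}D_x$ gives an integral for the wave maps. Together with derivatives of $a_x$ and $\gamma(u_x,u_x)$, it proves Darboux integrability. The fields $Y_1,Y_2,Y_3$ project to the jets of $(a,z)$, and on the locus $a_x=1$, $a_{xx}=\dots=0$ they give the corresponding fields of the scalar equation. So $\rank\cY_j\ge m+2$ for large $j$. Integrability at order $k$ bounds all these ranks by $3k+1$.
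\end{example}

\section{Geometry and topology of the target}

Gauged WZW models are known to be conformally invariant at one loop; see \cite{KT,Lac,W91}. In view of Theorem~\ref{sigma}, a soliton equation should therefore hold for every Darboux integrable target. We derive it directly, since the identity \eqref{toda} below is also the key to the global result. Write $\Ric^\nabla(Y,X)=\tr\big(Z\mapsto R^\nabla(Z,Y)X\big)$, and let $\bar\nabla$ be the metric connection with torsion opposite to that of $\nabla$.

\begin{theorem}\label{soliton}
Near a generic point of the target of a Darboux integrable sigma model there are $1$-forms $\mu$, $\nu$ with
\begin{equation}\label{sol}
\Ric^\nabla(Y,X)=(\nabla_Y\mu)(X)+(\bar\nabla_X\nu)(Y).
\end{equation}
If $\fh$ and $\fk$ are unimodular, then $\tau$ descends to the target and $\Ric^\nabla=\nabla d\log|\tau|$. In particular, a metric with Darboux integrable wave map system is, near generic points, a steady Ricci soliton.
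\end{theorem}

Equation \eqref{sol} is the steady soliton equation of the generalised Ricci flow \cite{GS}.

\begin{proof}
For a sigma model, $\cR\varphi=R^\nabla(\varphi,u_y)u_x$. We claim that for every admissible pair of a constant WZW datum
\begin{equation}\label{toda}
\partial_x\partial_y\log|\tau(\alpha\beta)|=\tr\cR=\Ric^\nabla(u_y,u_x).
\end{equation}
Put $h_i=\Ad_\alpha^{-1}e_i$, $k_j=\Ad_\beta\bar e_j$ and $C_{ij}=B(h_i,k_j)$, so that $\tau(\alpha\beta)=\det C$. Let $m_i$ and $\bar m_j$ be the $\fm_p$-components of $h_i'\in\fl_x$ and $k_j'\in\bar\fl_y$. Then $C_{xy}-C_xC^{-1}C_y$ is the matrix $B(m_i,\bar m_j)$. So the left side of \eqref{toda} is $\sum(C^{-1})_{ji}B(m_i,\bar m_j)$.

Next let $\xi(y)\in\fm_{(x,y)}$, with $x$ fixed. Differentiating $(\nabla_x\pi)\xi=0$ and using \eqref{pi} gives $\cR\pi\xi=(\nabla_x\pi)\xi'$. Differentiating $B(\xi,k_j)=0$ shows that the $\fh_x$-component of $\xi'$ is $-\sum B(\xi,\bar m_j)(C^{-1})_{ji}h_i$. Differentiating $\pi h_i=0$ gives $(\nabla_x\pi)h_i=-\pi m_i$. Hence
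\[
\cR\pi\xi=\sum B(\xi,\bar m_j)(C^{-1})_{ji}\,\pi m_i ,
\]
and taking the trace proves \eqref{toda}.

Write $\alpha\beta=a\,\sigma(u)\,c$ as in Lemma~\ref{EL}. Then
\[
\tau(\alpha\beta)=\det(\Ad_a|_\fh)^{-1}\,\tau(\sigma(u))\,\det(\Ad_c|_\fk).
\]
In the unimodular case both determinants equal $1$. In general $a^{-1}a_y=-P_\fh j_y$ is linear in $u_y$, and $c_xc^{-1}=-\Ad_\sigma^{-1}P_\fk j_x$ is linear in $u_x$, with coefficients depending only on $u$. So the left side of \eqref{toda} has the form $D_y(\mu(u_x))+D_x(\nu(u_y))$. Since $\nabla_{u_y}u_x=\bar\nabla_{u_x}u_y=0$, this is \eqref{sol}. Without torsion, its symmetric part says that $\Ric$ is a Lie derivative of $\gamma$.
\end{proof}

A metric of constant nonzero scalar curvature has no proper local homothety. So no Einstein metric with nonzero Einstein constant, of any signature, has a Darboux integrable wave map system.

We now show that for complete Riemannian targets the local description is global.

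\begin{theorem}\label{global}
Let $N$ be the complete, simply connected Riemannian target of a Darboux integrable sigma model, possibly with torsion. Let $G$ be the simply connected Vessiot group and $H$, $K$ the connected subgroups given by Theorem~{\rm\ref{sigma}}. Then $\fh$ and $\fk$ are maximal isotropic subspaces, $\fh\cap\Ad_g\fk=0$ for all $g\in G$, and there is a fibre bundle $G\to N$ which identifies the sigma model with the whole double coset space
\[
N=H\backslash G/K .
\]
If $N$ is compact, it is rationally elliptic.

Conversely, let $B$ have signature $(n+d,d)$ and let $\fh$, $\fk$ be isotropic subalgebras of dimension $d$ with $\fh\cap\Ad_g\fk=0$ for all $g$. If the double cosets are the fibres of a submersion onto a manifold, then this manifold is a complete Riemannian target of a Darboux integrable sigma model.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, $B$ has signature $(n+d,d)$, so $\fh$ and $\fk$ are maximal isotropic. An element of $\fh$ orthogonal to $\Ad_g\fk$ therefore lies in $\Ad_g\fk$. Thus $\fh\cap\Ad_g\fk=0$ exactly on the open set $\Omega=\{\tau\ne0\}$. The local double coset spaces of $\Omega$ are analytic Riemannian sigma models.

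An isometric immersion of a connected open subset of a simply connected analytic Riemannian manifold into a complete analytic one of the same dimension extends to the whole manifold \cite[Chapter~VI, Theorem~6.3]{KN}. Apply this to successive local double coset spaces. It shows that the germ $U:(G,1)\to N$ continues analytically along every path in $\Omega$. By analyticity the continuation also respects the torsion.

We claim that $\Omega=G$. Suppose not. Since $\fh^\perp$ generates $\fg$, Chow's theorem gives a smooth path $\alpha:[0,1]\to G$ from $1$ with $J\in\fh^\perp$, such that $\alpha(x)\in\Omega$ for $x<1$ and $\tau(\alpha(1))=0$. Let $\beta:[0,1]\to\Omega$ be any smooth path from $1$ with $\bar J\in\fk^\perp$, and put $\tau(x,y)=\tau(\alpha(x)\beta(y))$.

Consider a rectangle $[0,x]\times[0,y]$ on which this function has no zero. On it $u=U(\alpha\beta)$ is defined by continuation, and
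\[
\gamma(u_x,u_x)=B(J,J),\qquad \gamma(u_y,u_y)=B(\bar J,\bar J).
\]
So $u_x$ and $u_y$ are bounded and $u$ stays in a compact ball of $N$, independently of the rectangle. Integration of \eqref{toda} gives a constant $c>0$ with
\[
c^{-1}\le\frac{\tau(x,y)\,\tau(0,0)}{\tau(x,0)\,\tau(0,y)}\le c .
\]
By the lower bound, no first zero can appear as the rectangle grows inside $[0,1)\times[0,1]$. Letting $x\to1$ in the upper bound gives $\tau(\alpha(1)\beta(1))=0$. By Chow's theorem again, the points $\beta(1)$ fill a neighbourhood of $1$. So the analytic function $\tau$ vanishes identically, a contradiction.

Hence $U$ extends to a submersion $G\to N$. Let $\fm_0$ be a complement of $\fh$ in $\fh^\perp$. The form $B$ is positive definite on $\fm_0$, and $dU$ maps $\fm_0^R$ isometrically onto $TN$. Lifts of paths tangent to $\fm_0^R$ thus have bounded speed in a right-invariant Riemannian metric on $G$. Such a metric is complete, so the lifts exist for all time. By Ehresmann's theorem, $U$ is a fibre bundle onto $N$. Its fibres are connected because $N$ is simply connected, so they are the double cosets.

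Each fibre is covered by $H\times K$, and a connected Lie group has only finitely many nonzero rational homotopy groups. The homotopy sequence gives $\pi_i(N)\otimes\mathbb Q=0$ for large $i$. For compact $N$ this is rational ellipticity.

For the converse, the local models are constant along the connected fibres and so descend to the quotient. A geodesic defined on a bounded interval has a lift tangent to $\fm_0^R$ with bounded speed. The lift converges at the ends of the interval, hence so does the geodesic. This proves completeness.
\end{proof}

In particular, a compact simply connected Darboux integrable Riemannian target has nonnegative Euler characteristic, and its Betti numbers sum to at most $2^n$ \cite[Section~32]{FHT}.

\begin{example}\label{compact}
Let $G_0$ be a compact group with a bi-invariant Riemannian metric $B_0$. Let $F$ be a compact connected group acting freely on $G_0$ by $g\mapsto\rho_1(c)g\rho_2(c)^{-1}$, where the homomorphisms $\rho_i$ satisfy $\rho_1^*B_0=\rho_2^*B_0$. Take $G=G_0\times F$ and $B=B_0-\rho_1^*B_0$, and let $H$, $K$ be the graphs of $\rho_1$, $\rho_2$. The biquotient $G_0/\!/F$ is then a compact Darboux integrable target. For instance, let a circle act on ${\rm SU}(2)\times{\rm SU}(2)$, on the left of one factor and on the right of the other. This gives a model on $S^2\times S^3$ of the type introduced in \cite{GMM}.
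\end{example}

\section{The Cauchy problem}\label{sec:cauchy}

The Cauchy problem for a Darboux integrable system is known to reduce to equations of Lie type \cite{AF,V}. Theorem~\ref{main} lets us write this reduction in closed form for all the Lagrangians considered here.

\begin{theorem}
For the system of a WZW datum, let smooth Cauchy data be given along a curve $y=\kappa(x)$ with $\kappa'\ne0$. Let $\sigma(x)$, $j_x$, $j_y$ be the values of the quantities in \eqref{WZW} along the curve, which the data determine algebraically. Let $\alpha$ solve the equation of Lie type
\begin{equation}\label{lie}
\alpha'\alpha^{-1}=j_x-P_\fk j_x+\kappa'P_\fh j_y .
\end{equation}
Then the unique local solution is
\[
u(x,y)=U\big(x,y,\alpha(x)\,\alpha(x')^{-1}\sigma(x')\big),\qquad x'=\kappa^{-1}(y).
\]
\end{theorem}

\begin{proof}
The right side $J$ of \eqref{lie} lies in $\fh\oplus\fm=\fh^\perp$. Define $\beta$ by $\beta(\kappa(x))=\alpha(x)^{-1}\sigma(x)$. Then
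\[
\kappa'\Ad_\sigma\bar J=j_x+\kappa'j_y-J=P_\fk j_x+\kappa'(j_y-P_\fh j_y)\in\Ad_\sigma\fk^\perp .
\]
So the pair is admissible and $u$ is a solution. On the curve $\alpha\beta=\sigma$, so $u$ has the prescribed values. Since $(J-j_x)^R$ annihilates $U$, formula \eqref{jets} shows that $u_x$ has the prescribed values too, and hence so does $u_y$. Uniqueness holds because the curve is noncharacteristic.
\end{proof}

If $\fg$ is solvable, \eqref{lie} is integrable by quadratures. If its Levi factor is $\mathfrak{sl}(2,\R)$, Lie reduction as in \cite{V} leaves one Riccati equation and quadratures.

\section{Concluding remarks}

We have shown that a Darboux integrable Lagrangian \eqref{L} is described by a metric Lie algebra and two curves of isotropic subalgebras, and that for a sigma model the two curves can be taken constant. This is a reduction to algebra and not a finite list. No such list should be expected, since the case $d=0$ already contains all metric Lie algebras.

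Several questions remain. For indefinite targets our description is local and holds near generic points, and Theorem~\ref{global} uses positivity to control $u_x$ and $u_y$. It would be interesting to have a Lorentzian counterpart that relates the blow-up of wave maps found in \cite{CV} to the zeros of $\tau$. One may also ask whether every compact simply connected Riemannian example is locally of the kind in Example~\ref{compact}. Finally, the reciprocity argument of Section~\ref{sec:riemann} uses only the linearised system. Is the Vessiot algebra still metric for Darboux integrable variational systems whose characteristics depend on the solution?

\appendix
\section{Appendix: commuting Lie algebras of vector fields}

The following lemma is a form of the construction of the Vessiot group in \cite{AFV}. We include a proof for completeness.

\begin{lemma}\label{commuting}
Let $\fX$ and $\fY$ be commuting Lie algebras of vector fields near $o\in M$. Suppose that they span distributions of constant rank whose sum is $TM$. Then locally $M=\Sigma\times G\times\bar\Sigma$ for a Lie group $G$, with $g=1$ at $o$, in such a way that:
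\begin{enumerate}\itemsep=0pt
\item $\fX$ spans $T\Sigma\oplus TG$, and its elements have the form $v+\xi^R$, with $v$ a vector field on $\Sigma$ and $\xi:\Sigma\to\fg$;
\item $\fY$ spans $TG\oplus T\bar\Sigma$, and its elements have the form $\bar v+\eta^L$, with $\bar v$ a vector field on $\bar\Sigma$ and $\eta:\bar\Sigma\to\fg$.
\end{enumerate}
A subdistribution of $T\Sigma\oplus TG$ preserved by $\fY$ is right-invariant and independent of the point of~$\bar\Sigma$.
\end{lemma}

\begin{proof}
Let $\Sigma$ and $\bar\Sigma$ be the local leaf spaces of $\fY$ and $\fX$, with coordinates $s$ and $t$ centred at $o$. The map $(s,t)$ is a submersion. Let $Z$ be its fibre through $o$. The elements of $\fX$ project to $\Sigma$ and span $T\Sigma$, and similarly for $\fY$. Replace $\fX$ by its span over the functions of $s$, and $\fY$ by its span over the functions of $t$. The two algebras still commute.

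Choose fields in $\fX$ projecting to the $\partial_{s_i}$, and let $F_s$ be the composite of their flows for the times $s_i$. Define $\bar F_t$ in the same way from $\fY$. These maps commute, and $(s,z,t)\mapsto F_s\bar F_t(z)$, $z\in Z$, is a local diffeomorphism. Since $\bar F_t$ preserves each element of $\fX$, such an element has the form $v(s)+A(s)$ in these coordinates, where $A(s)$ is a vector field on $Z$. Likewise the elements of $\fY$ have the form $\bar v(t)+\bar A(t)$, and $[A(s),\bar A(t)]=0$.

The fields $A(s)$ and the fields $\bar A(t)$ thus generate two commuting transitive Lie algebras on $Z$. A field in one of them that vanishes at a point vanishes identically, since it is invariant under the other. So both are simply transitive. By Lie's theorems they are the right- and left-invariant fields of a local group structure $G$ on $Z$ with identity $o$.

The enlarged algebra $\fY$ spans $TG\oplus T\bar\Sigma$, so it contains $\fg^L$ and the $\partial_{t_j}$. It preserves any distribution that annihilates $t$ and is preserved by the original $\fY$. This gives the last statement.
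\end{proof}

\end{document}
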